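\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\BDD}{\mathrm{BDD}^1}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Decidability of the Boundedness Problem via Rabin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Blumensath, Otto and Weyer: it is
decidable whether the least fixed point of a positive monadic second-order
($\MSO$) formula $\varphi(X,x)$ is reached on all trees within a common
finite number of iterations. The trees may be finite or infinite and of
arbitrary degree.

The original proof is a long reduction to a limitedness theorem for
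weighted parity automata. The present proof assumes no limitedness theorem.
Three elementary steps turn $\varphi$ into a single $\MSO$-sentence that is
satisfiable exactly when $\varphi$ is bounded. The only substantial results
we cite are Rabin's theorems on tree automata and, to dispose of
uncountable trees, the tree iteration theorem.
\end{abstract}

\maketitle

\section{Introduction}

Recursion lets a logic define non-local properties, such as reachability
or well-foundedness, by repeating a simple step. In the monadic case the
step is a formula $\varphi(X,x)$ that is positive in the set variable~$X$.
Starting from the empty set, one keeps replacing $X$ by the set of all~$x$
satisfying $\varphi(X,x)$, until the least fixed point is reached. If a
fixed finite number of steps suffices throughout a class of structures,
then $\varphi$ is called \emph{bounded} over that class, and the recursion
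can be replaced by a finite unfolding. The \emph{boundedness problem} is to
recognise such formulae.

The problem is undecidable even for \textsc{Datalog} once non-monadic
recursion is allowed~\cite{GMSV93}. Early decidable cases include monadic
\textsc{Datalog}~\cite{CGKV88}, modal logic~\cite{Otto99}, and monadic
first-order recursion over acyclic structures~\cite{KOS07}. Blumensath,
Otto and Weyer~\cite{BOW14} found a common source of these results:
monadic boundedness is decidable for all of $\MSO$ over the class of all
trees.

Their proof has two layers. The first develops a composition theorem for
positive types, assembles types into tiles and tiles into histories,
synchronises the histories of neighbouring vertices, and extracts a rank
that a weighted parity automaton can approximate. The second layer is the
decidability of \emph{limitedness} for such automata, due to Colcombet and
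L\"oding. For finite trees this is proved in~\cite{CL08}. For infinite
trees, \cite{BOW14} quotes it as an announced result and provides a sketch.

Subsequent work has treated boundedness within the theory of cost automata
on infinite trees. Weak cost automata are studied in~\cite{VB11} and
two-way ones in~\cite{BCKPV14}. Benedikt, ten Cate, Colcombet and Vanden
Boom~\cite{BCCV15} use cost automata to obtain elementary algorithms for
guarded logics. This approach is powerful, but it again rests on a
limitedness theorem for infinite trees, whose proof draws on several papers
(see the discussion in \cite[Section~5]{BFR19}).

Here we replace both layers by a direct argument. It uses ordinary
nondeterministic parity automata and one word automaton with weights $0$
and~$1$. No types, alternating or two-way automata, or cost games are
involved, and we do not even assume Hashiguchi's limitedness theorem for
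words~\cite{Has82}. The steps are as follows.
\begin{itemize}
\item[--] The stage of a vertex is exactly the maximum, over all auxiliary
labellings of the tree, of the length of a shortest path in a definable
graph. So boundedness becomes the question of whether a certain
$\MSO$-formula is always satisfied by a small set.
\item[--] After a second auxiliary labelling, the size of a smallest such
set can be estimated by reading a single finite path from the root.
\item[--] The existence of a uniform bound for these estimates is an
$\MSO$-property of the tree of all possible paths.
\end{itemize}

Several ideas are borrowed. Chains of dependencies, and the logarithmic
estimate obtained by descending into the heavier subtree, occur in
\cite[Sections 6 and~7]{BOW14}. We merge runs in the way one usually merges
positional strategies in parity games (cf.~\cite{Zie98}). Recording an
opponent's choices in the labels is a standard way of removing
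alternation~\cite{Var98}, and is applied to limitedness in~\cite{BFR19}.
Our third step is closest to Boja\'nczyk's proof of the limitedness theorem
for words~\cite{Boj15}, which in turn builds on~\cite{CL08}. From it we
take the restriction to optimal runs, the relaxation of `bounded' to
`finite on every infinite run', and the pumping argument. A relative of our
question about small sets, with ordinal rank in place of cardinality, is
solved by games in~\cite{NPS26}.

What we add are the greedy runs of the first step, which take over the work
of Sections 3--6 of~\cite{BOW14}, and an observation about the third. If
Boja\'nczyk's game is replaced by Rabin's regular tree theorem, his
argument tolerates an arbitrary monotone $\MSO$-condition on the accepted
language. Such a condition can quantify over infinite trees, so these need
no separate theory.

Section~\ref{sect:prelims} fixes the terminology. Part~I, consisting of
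Sections \ref{sect:greedy}--\ref{sect:certificates}, carries out the three
steps over the full binary tree. In Part~II,
Section~\ref{sect:transfer} passes to arbitrary trees and
Section~\ref{sect:complexity} comments on the running time.

\section{Preliminaries}\label{sect:prelims}

Vocabularies and alphabets are finite. Let $\varphi(X,x)$ be an
$\MSO$-formula that is positive in~$X$. On a structure~$\mathfrak A$ it
defines the monotone operation
\[
  P \mapsto \varphi(\mathfrak A,P) :=
  \{\, a \in A \mid \mathfrak A \models \varphi(P,a) \,\}.
\]
Its \emph{finite stages} are $\varphi^0(\mathfrak A) := \emptyset$ and
$\varphi^{n+1}(\mathfrak A) := \varphi(\mathfrak A,\varphi^n(\mathfrak A))$.
They form an increasing sequence of subsets of the least fixed point
$\varphi^\infty(\mathfrak A)$. Each finite stage is defined by an
$\MSO$-formula $\varphi^n(x)$, obtained by substitution. The least fixed
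point is $\MSO$-definable too, being the intersection of all~$P$ with
$\varphi(\mathfrak A,P) \subseteq P$.

\begin{defi}
(a) The formula $\varphi$ is \emph{bounded} over a class~$\mathcal C$ if
there is an $n<\omega$ with
$\varphi^{n+1}(\mathfrak A) = \varphi^n(\mathfrak A)$, or equivalently
$\varphi^\infty(\mathfrak A) \subseteq \varphi^n(\mathfrak A)$, for every
$\mathfrak A \in \mathcal C$.

(b) $\BDD(\MSO,\mathcal C)$ is the problem of deciding this for a given
$\varphi(X,x)$.
\end{defi}

A \emph{tree structure} is a non-empty, connected, acyclic undirected
graph, with edge relation~$E$, expanded by unary predicates and constants.
There is no restriction on its cardinality. We write $\mathcal T$ for the
class of tree structures.

\begin{thm}[Main theorem; Blumensath, Otto and Weyer \cite{BOW14}]
\label{thm:main}
The problem $\BDD(\MSO,\mathcal T)$ is decidable.
\end{thm}

For an alphabet~$\Lambda$, we view $\Lambda^*$ as a structure with root
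$\varepsilon$ and one successor relation for each letter. The
\emph{subtree} at~$u$ of a labelling $t : \Lambda^* \to \Sigma$ is the
labelling $t_u : v \mapsto t(uv)$. A labelling is \emph{regular} if it has
only finitely many distinct subtrees. We put $T := \{0,1\}^*$ and call a
labelling $t : T \to \Sigma$ a \emph{$\Sigma$-tree}.

A \emph{parity automaton} $(Q,\Delta,q_I,\Omega)$ over~$\Sigma$ has a
finite set~$Q$ of states, an initial state~$q_I$, priorities
$\Omega : Q \to \omega$, and transitions
$\Delta \subseteq Q \times \Sigma \times Q \times Q$. A transition
$(q,a,q_0,q_1)$ has \emph{source}~$q$, \emph{letter}~$a$ and
\emph{targets} $q_0,q_1$. A transition placed at~$v$ and one placed at its
child~$vd$ \emph{match} if the target~$q_d$ of the former is the source of
the latter. A \emph{run} on~$t$ is a map $\varrho : T \to \Delta$ such that
$\varrho(v)$ has letter $t(v)$ for all~$v$, and the transitions at
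neighbouring vertices match. It \emph{starts} in the source of
$\varrho(\varepsilon)$. It is \emph{successful} if, on every infinite
branch, the least priority seen infinitely often among the sources is even.
It is \emph{accepting} if it is successful and starts in~$q_I$.

We identify subsets of a tree with additional bits in the labels.

\begin{thm}[Rabin \cite{Rab69,Rab72}; see \cite{Tho97}]\label{thm:rabin}
\textup{(a)} From an $\MSO$-formula $\chi(\bar X)$ over $\Sigma$-trees one
can compute a parity automaton that has an accepting run on $(t,\bar P)$
if, and only if, $t \models \chi(\bar P)$.

\textup{(b)} Given alphabets $\Lambda,\Sigma$ and an $\MSO$-sentence, one
can decide whether some labelling $\Lambda^* \to \Sigma$ satisfies the
sentence. If one does, then so does a regular one. \qed
\end{thm}

\section*{Part I. The main result}

In this part we decide boundedness over the class of all $\Sigma$-trees.
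We begin with the idea.

Suppose that $\varphi(X,x)$ fails. Then $x$ cannot enter the fixed point
before some vertex outside~$X$ has done so. If we choose one such set~$X$
for each~$x$, where possible, and draw edges from~$x$ to the vertices
outside~$X$, we get a graph whose distances are lower bounds for the
stages. For a good choice of sets these bounds are exact. The obstacle is
that a choice of one set per vertex is a binary relation, over which $\MSO$
cannot quantify. Section~\ref{sect:greedy} shows that a good choice can be
stored in a finite label at each vertex.

A definable graph has a short path to a given target exactly if some small
set of vertices contains such a path. It therefore remains to decide
whether a given formula is always satisfied by a small set.
Section~\ref{sect:annotations} turns this into a question about weights of
words, which Section~\ref{sect:certificates} answers.

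\smallskip\noindent\emph{Convention.}
A map from a tree into a fixed finite set, for instance a run, is treated
as a tuple of sets, so that $\MSO$ can quantify over it. We freely use the
$\MSO$-definability of the parity condition and of reachability in a
definable graph. All formulae and automata below are constructed
effectively.

\section{Greedy runs}\label{sect:greedy}

Fix an $X$-positive formula $\varphi(X,x)$ over $\Sigma$-trees. By
Theorem~\ref{thm:rabin}\,(a) there is a parity automaton~$\mathcal A$, with
set of transitions~$\Delta$, such that
\[
  \mathcal A \text{ accepts } (t,X,Y)
  \quad\text{iff}\quad \varphi(t,X) \subseteq Y.
\]
The letter of a transition consists of an element of~$\Sigma$, an $X$-bit
and a $Y$-bit.

\begin{defi}
(a) A \emph{preference}~$\pi$ assigns to every $v \in T$ a linear
order~$<_v$ on~$\Delta$.

(b) Fix a $\Sigma$-tree~$t$ and a preference~$\pi$. A \emph{greedy run} for
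$x \in T$ is an accepting run~$\varrho$ of~$\mathcal A$ on some $(t,X,Y)$
such that
\begin{itemize}
\item[(G1)] $\varrho(x)$ is the $<_x$-greatest transition with $Y$-bit~$0$;
\item[(G2)] for $v \neq x$, $\varrho(v)$ is the $<_v$-greatest transition
that, placed at~$v$, matches $\varrho(u)$, where $u$ is the neighbour
of~$v$ on the path to~$x$.
\end{itemize}
By induction on the distance from~$x$, there is at most one such run.

(c) A vertex without a greedy run is \emph{terminal}. If $x$ has a greedy
run, on $(t,X,Y)$ say, then $x$ \emph{depends} on the vertices
$y \notin X$. A \emph{chain} from~$x$ of \emph{length} $k \geq 1$ is a
sequence $x = x_1,\dots,x_k$ in which each vertex but the last depends on
the next, and $x_k$ is terminal.
\end{defi}

\begin{prop}\label{prop:chains}
For every $\Sigma$-tree~$t$, vertex~$x$ and $n<\omega$,
\[
  x \in \varphi^n(t) \quad\text{iff}\quad
  \text{for every preference, there is a chain from $x$ of length} \leq n.
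\]
\end{prop}

\begin{proof}
$(\Rightarrow)$ We fix a preference and use induction on~$n$. The case
$n=0$ is vacuous. Let $x \in \varphi^{n+1}(t)$. If $x$ is terminal, it
forms a chain by itself. Otherwise it has a greedy run on some $(t,X,Y)$.
Then $x \notin Y \supseteq \varphi(t,X)$, whereas
$x \in \varphi(t,\varphi^n(t))$. By monotonicity there is a vertex
$y \in \varphi^n(t) \smallsetminus X$. As $x$ depends on~$y$, we can put
$x$ in front of a chain from~$y$ of length at most~$n$.

$(\Leftarrow)$ For $1 \leq i \leq n$, choose an accepting run $\varrho_i$
on $(t,\varphi^{i-1}(t),\varphi^i(t))$. Let $r(v,\delta)$ be the
greatest~$i$ with $\varrho_i(v) = \delta$, and $0$ if there is none. Choose
a preference such that
\[
  r(v,\delta) < r(v,\delta') \quad\text{implies}\quad \delta <_v \delta'.
\]

\emph{Claim. If $1 \leq i \leq n$ and $y \notin \varphi^i(t)$, then $y$ has
a greedy run on some $(t,X,Y)$ with $X \supseteq \varphi^{i-1}(t)$.}

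We define $\varrho$ by (G1) and (G2), working outwards from~$y$, and write
$j(v) := r(v,\varrho(v))$. At~$y$, the transition $\varrho_i(y)$ has
$Y$-bit~$0$. Hence $\varrho(y)$ exists and $j(y) \geq i$. Suppose that
$\varrho(u)$ has been defined, with $j(u) \geq i$, and that $v$ is a
neighbour of~$u$ further away from~$y$. As
$\varrho(u) = \varrho_{j(u)}(u)$, the transition $\varrho_{j(u)}(v)$
matches $\varrho(u)$. Hence $\varrho(v)$ exists and $j(v) \geq j(u)$.
Altogether,
\[
  \varrho(v) = \varrho_{j(v)}(v) \quad\text{and}\quad i \leq j(v) \leq n
  \qquad\text{for all } v \in T,
\]
and $j$ never decreases along a path leading away from~$y$.

In particular, $\varrho$ is a run on some $(t,X,Y)$ and starts in the
initial state. Every infinite branch eventually leads away from~$y$, so $j$
is eventually constant on it. From that point on, $\varrho$ agrees along
the branch with one of the accepting runs $\varrho_1,\dots,\varrho_n$.
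Thus $\varrho$ is accepting. Finally, a vertex $v \in \varphi^{i-1}(t)$
lies in $\varphi^{j(v)-1}(t)$, so $\varrho_{j(v)}(v)$ has $X$-bit~$1$ and
$v \in X$. This proves the claim.

Now suppose that $x \notin \varphi^n(t)$ and that $x = x_1,\dots,x_k$ is a
chain for this preference with $k \leq n$. The claim gives, inductively,
$x_l \notin \varphi^{n+1-l}(t)$ for $1 \leq l \leq k$. Since
$n+1-k \geq 1$, it also gives a greedy run for~$x_k$. But $x_k$ is
terminal, a contradiction.
\end{proof}

\begin{defi}
A formula $\psi(Z)$ over $\Sigma$-trees \emph{has small witnesses} if there
is an $n<\omega$ such that every $\Sigma$-tree satisfies $\psi(Z)$ for some
set~$Z$ with $|Z| \leq n$.
\end{defi}

\begin{cor}\label{cor:witnesses}
From $\varphi$ one can compute an $\MSO$-formula $\psi(Z)$, over a larger
alphabet, that has small witnesses if, and only if, $\varphi$ is bounded
over the class of all $\Sigma$-trees.
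\end{cor}

\begin{proof}
There are finitely many linear orders on~$\Delta$. So the triples
$(t,\pi,R)$, with $\pi$ a preference and $R \subseteq T$, are the trees
over a finite alphabet. In them, dependency and terminality are
$\MSO$-definable. Let $\psi(Z)$ say: if $R = \{x\}$ for some
$x \in \varphi^\infty(t)$, then some chain from~$x$ lies within~$Z$.

Repetitions can be cut out of a chain. Hence witnesses of size at most~$n$
always exist if, and only if, for all $t$ and~$\pi$, every
$x \in \varphi^\infty(t)$ has a chain of length at most~$n$. By
Proposition~\ref{prop:chains}, this means that
$\varphi^\infty(t) \subseteq \varphi^n(t)$ for all~$t$.
\end{proof}

\section{Annotations}\label{sect:annotations}

Fixed points play no further role until Theorem~\ref{thm:binary}. Our next
aim is to estimate the size of a smallest witness with the following kind
of word automaton.

\begin{defi}
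A \emph{distance automaton} $\mathcal D = (P,\Theta,p_I,F)$ over~$\Lambda$
has a finite set~$P$ of states, an initial state~$p_I$, final states
$F \subseteq P$, and transitions
$\Theta \subseteq P \times \Lambda \times \{0,1\} \times P$. A transition
$(p,a,w,p')$ leads from $p$ to~$p'$, reads~$a$ and has \emph{weight}~$w$.
A \emph{run} is a finite or infinite sequence of consecutive transitions
starting in~$p_I$. Its weight is the sum of their weights. A finite run is
\emph{accepting} if it ends in~$F$. We write $L_n(\mathcal D)$ for the set
of words with an accepting run of weight at most~$n$.
\end{defi}

Let $\psi(Z)$ be an $\MSO$-formula over $\Sigma$-trees, for any
alphabet~$\Sigma$, and let $\mathcal B = (Q,\Delta,q_I,\Omega)$ be a parity
automaton for it. For a $\Sigma$-tree~$t$, let $m_t(v,q)$ be the least size
of a finite set~$Z$ such that $\mathcal B$ has a successful run on
$(t_v,Z)$ starting in~$q$. If there is no such set, let
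$m_t(v,q) := \infty$. Thus $\psi$ has small witnesses exactly if the values
$m_t(\varepsilon,q_I)$ have a finite upper bound. Joining two runs by a
transition $(q,(t(v),z),q_0,q_1) \in \Delta$ shows that
\begin{equation}\label{eq:sum}
  m_t(v,q) \leq z + m_t(v0,q_0) + m_t(v1,q_1).
\end{equation}
Put $N_t(v) := \{\, q \in Q \mid m_t(v,q) = 0 \,\}$. For each~$q$, the
condition $q \in N_t(v)$ is $\MSO$-definable, since it asserts that there
is a successful run on $(t_v,\emptyset)$ starting in~$q$.

\begin{defi}
(a) Let $\Gamma := \Sigma \times \{0,1\}^\Delta \times \mathcal P(Q)^3$.
An \emph{annotation} of a $\Sigma$-tree~$t$ is a $\Gamma$-tree~$s$ of the
form
\[
  s(v) = \bigl(t(v),\, g_v,\, N_t(v),\, N_t(v0),\, N_t(v1)\bigr),
\]
where the maps $g_v : \Delta \to \{0,1\}$ are arbitrary. We think of
$g_v$ as choosing a direction for each transition.

(b) Let $\Lambda := \Gamma \times \{0,1\}$. The \emph{trace}
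$\tr_s(v) \in \Lambda^*$ of a vertex in a $\Gamma$-tree~$s$ is given by
$\tr_s(\varepsilon) := \varepsilon$ and
$\tr_s(vd) := \tr_s(v)\,(s(v),d)$. We write $\Tr(s)$ for the set of all
traces of~$s$.

(c) The distance automaton $\mathcal D$ over~$\Lambda$ has the states
of~$\mathcal B$, the initial state~$q_I$, and one new state~$\top$, which
is the only final state. On the letter $((a,g,N,N_0,N_1),d)$ it has the
following transitions:
\begin{itemize}
\item[--] for each $\delta = (q,(a,z),q_0,q_1) \in \Delta$ with
$g(\delta) = d$, one from $q$ to~$q_d$, of weight~$0$ if $z = 0$ and
$q_{1-d} \in N_{1-d}$, and of weight~$1$ otherwise;
\item[--] for each $q \in N$, one from $q$ to~$\top$, of weight~$0$.
\end{itemize}
\end{defi}

So $\mathcal D$ follows a run of~$\mathcal B$ in the chosen directions. It
pays whenever it must leave an element of~$Z$ behind, and it may stop once
no more elements are needed.

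\begin{prop}\label{prop:traces}
The formula $\psi$ has small witnesses if, and only if, there is an
$n<\omega$ such that every annotation of every $\Sigma$-tree has a trace in
$L_n(\mathcal D)$.
\end{prop}

\begin{proof}
$(\Rightarrow)$ Let $n$ bound the size of witnesses and let $s$ be an
annotation of~$t$. Take an accepting run~$\varrho$ of~$\mathcal B$ on some
$(t,Z)$ with $|Z| \leq n$. Define a branch by $v_0 := \varepsilon$ and
$v_{i+1} := v_id_i$, where $d_i := g_{v_i}(\varrho(v_i))$. The transitions
$\varrho(v_0),\varrho(v_1),\dots$ induce a run of~$\mathcal D$ along the
traces of this branch. If its step at~$v_i$ has weight~$1$, then $Z$
contains $v_i$ or a vertex of the subtree rooted at the sibling
of~$v_{i+1}$. For different~$i$ these regions are disjoint, so the total
weight is at most~$n$. As $Z$ is finite, it misses the subtree at
some~$v_i$. The source of $\varrho(v_i)$ then lies in $N_t(v_i)$, and
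$\mathcal D$ can move to~$\top$ at this point. Hence
$\tr_s(v_{i+1}) \in L_n(\mathcal D)$.

$(\Leftarrow)$ Given~$t$, consider an annotation~$s$ in which $g_v$ sends
each transition, with targets $q_0,q_1$ say, to a direction~$d$ that
maximises $m_t(vd,q_d)$. Suppose that $\mathcal D$ reads $(s(v),d)$ and
moves from $q$ to $q_d \in Q$ with weight~$w$. If $w = 0$, then
\eqref{eq:sum} gives $m_t(v,q) \leq m_t(vd,q_d)$. If $w = 1$, it gives
$m_t(v,q) \leq 1 + 2m_t(vd,q_d)$, by the choice of~$g_v$. In both cases,
\[
  m_t(v,q) + 1 \leq 2^w \bigl(m_t(vd,q_d) + 1\bigr).
\]
By assumption, some trace of~$s$ has an accepting run of weight at
most~$n$. Just before this run enters~$\top$, the value of~$m_t$ is~$0$.
Applying the inequality to all earlier steps, we obtain
$m_t(\varepsilon,q_I) + 1 \leq 2^n$.
\end{proof}

The condition in this proposition speaks about all annotations. All of
them sit inside the single tree~$\Lambda^*$, where $\MSO$ can quantify over
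them.

\begin{lem}\label{lem:Phi}
There is an $\MSO$-formula $\Phi(W)$ such that $\Lambda^* \models \Phi(W)$
if, and only if, every annotation of every $\Sigma$-tree has a trace
in~$W$.
\end{lem}

\begin{proof}
A set $S \subseteq \Lambda^*$ has the form $\Tr(s)$, for a
$\Gamma$-tree~$s$, exactly if it contains~$\varepsilon$, is closed under
prefixes, and for every $u \in S$ there is a $c \in \Gamma$ such that the
children of~$u$ in~$S$ are precisely $u(c,0)$ and $u(c,1)$. This is an
$\MSO$-condition. Giving $u$ the label~$c$ and these two successors defines
an isomorphic copy of~$s$ on~$S$. Moreover, being an annotation is an
$\MSO$-property of~$s$, because the sets $N_t(v)$ are definable. So we can
let $\Phi(W)$ say that every set~$S$ which represents an annotation in this
way meets~$W$.
\end{proof}

\section{Certificates}\label{sect:certificates}

Now let $\mathcal D = (P,\Theta,p_I,F)$ be any distance automaton
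over~$\Lambda$, and let $\Phi(W)$ be any $\MSO$-formula over~$\Lambda^*$
that is \emph{monotone}, i.e., remains true when $W$ is enlarged. We want
to decide whether $\Phi(L_n(\mathcal D))$ holds for some~$n$. If $\Phi(W)$
says that $W$ contains a given regular language, this is the limitedness
problem for words, and the argument below is essentially that
of~\cite{Boj15}.

\begin{defi}
Let $H : \Lambda^* \to \mathcal P(\Theta)$ be a labelling.

(a) A finite or infinite run $\theta_1\theta_2\dots$ of~$\mathcal D$ on
$a_1a_2\dots$ is an \emph{$H$-run} if $\theta_i \in H(a_1\dots a_{i-1})$
for all~$i$. We write $L(H)$ for the set of words with an accepting
$H$-run.

(b) $H$ is a \emph{certificate} if $\Phi(L(H))$ holds and every infinite
$H$-run has finite weight.
\end{defi}

A run is described by marking each proper prefix of its input with the
transition taken there. Its weight is finite if only finitely many vertices
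on this path are marked by transitions of weight~$1$. Consequently, there
is an $\MSO$-sentence stating that $H$ is a certificate.

\begin{prop}\label{prop:certificates}
$\Phi(L_n(\mathcal D))$ holds for some $n<\omega$ if, and only if, there is
a certificate.
\end{prop}

\begin{proof}
$(\Rightarrow)$ Let $\ell(u,p)$ be the least weight of a run on~$u$ ending
in~$p$, and $\infty$ if there is none. Put
\[
  H(u) := \{\, (p,a,w,p') \in \Theta \mid
               \ell(u,p) + w = \ell(ua,p') \leq n \,\}.
\]
By induction on~$u$, an $H$-run on~$u$ ending in~$p$ has weight
$\ell(u,p) \leq n$. So infinite $H$-runs have weight at most~$n$ as well.
For $u \in L_n(\mathcal D)$, take an accepting run on~$u$ of least weight.
Each of its prefixes has least weight among the runs with the same input
and the same last state, as otherwise we could exchange it for a lighter
one. Hence the run is an $H$-run. Thus $L_n(\mathcal D) \subseteq L(H)$,
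and $\Phi(L(H))$ follows by monotonicity.

$(\Leftarrow)$ By Theorem~\ref{thm:rabin}\,(b) there is a regular
certificate~$H$. Let $k$ be the number of its distinct subtrees and set
$n := k\cdot|P|$. By monotonicity it suffices to show that
$L(H) \subseteq L_n(\mathcal D)$.

Suppose that some finite $H$-run has more than $n$ transitions of
weight~$1$. To each of them assign the pair $(H_u,p)$, where $u$ is the
word read before the transition and $p$ is the state it leaves. Two of them
receive the same pair. So the run has a prefix $\sigma\sigma'$ such that
$\sigma$ reads a word~$u$, the segment $\sigma'$ reads a word~$v$, has
positive weight and returns to the state in which it began, and
$H_{uv} = H_u$. Then $H_{uv^i} = H_u$ for all~$i$. Therefore
$\sigma\sigma'\sigma'\cdots$ is an $H$-run of infinite weight, a
contradiction.
\end{proof}

We can now put the three steps together.

\begin{thm}\label{thm:binary}
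Given $\Sigma$ and an $X$-positive $\MSO$-formula $\varphi(X,x)$, one can
decide whether $\varphi$ is bounded over the class of all $\Sigma$-trees.
\end{thm}

\begin{proof}
Compute $\psi$ as in Corollary~\ref{cor:witnesses}, and from it the
automaton~$\mathcal D$ and the formula~$\Phi$ of
Section~\ref{sect:annotations}. This formula is clearly monotone. By
Corollary~\ref{cor:witnesses}, Proposition~\ref{prop:traces} and
Lemma~\ref{lem:Phi}, $\varphi$ is bounded exactly if
$\Phi(L_n(\mathcal D))$ holds for some~$n$. By
Proposition~\ref{prop:certificates}, this is the case exactly if the
sentence `$H$ is a certificate' is satisfiable.
Theorem~\ref{thm:rabin}\,(b) decides the latter.
\end{proof}

\section*{Part II. Ramifications}

It remains to pass from labelled binary trees to arbitrary tree structures.
As in~\cite{BOW14}, this is done by a L\"owenheim--Skolem argument followed
by an interpretation. Both are routine.

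\section{Transfer to arbitrary trees}\label{sect:transfer}

For a non-empty set~$K$, let $\mathfrak T_K$ be the structure with
universe~$K^*$ and the single \emph{child relation}
$\{\,(u,ua) \mid u \in K^*,\ a \in K\,\}$. We use the tree iteration
theorem of Shelah, Stupp and Muchnik in the special case of a set without
relations. A proof is in~\cite{Wal02}.

\begin{thm}\label{thm:iteration}
For every $\MSO$-sentence~$\chi$ about the child relation there is an
$\MSO$-sentence~$\hat\chi$ over the empty vocabulary such that, for all
non-empty sets~$K$, we have $\mathfrak T_K \models \chi$ iff
$K \models \hat\chi$. \qed
\end{thm}

\begin{lem}\label{lem:countable}
An $\MSO$-sentence that holds in some tree structure holds in a finite or
countably infinite one.
\end{lem}

\begin{proof}
Any two infinite sets satisfy the same $\MSO$-sentences. Indeed, in the
Ehrenfeucht--Fra\"\i ss\'e game with $r$ rounds left, the second player can
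maintain that corresponding cells of the partitions generated so far have
the same size or both have at least $2^r$ elements. By
Theorem~\ref{thm:iteration}, $\mathfrak T_K$ and $\mathfrak T_\omega$
therefore have the same $\MSO$-theory whenever $K$ is infinite.

Suppose that $\chi$ holds in a tree structure. After choosing a root, we
can identify its universe with a prefix-closed subset of~$K^*$, for some
infinite~$K$, so that $E$ is the symmetric closure of the child relation.
Then $\mathfrak T_K$ satisfies the $\MSO$-sentence saying that $\chi$ holds
on some non-empty prefix-closed set, for some choice of the predicates and
constants. Hence so does~$\mathfrak T_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A formula $\varphi$ is unbounded over a class exactly if each of the
sentences $\exists x\,(\varphi^{n+1}(x) \wedge \neg\varphi^n(x))$ has a
model in that class. By Lemma~\ref{lem:countable} we may therefore restrict
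attention to tree structures on prefix-closed subsets of~$\omega^*$.

The map $i_1\dots i_k \mapsto 0^{i_1}1\dots0^{i_k}1$ embeds $\omega^*$
into~$T$ and turns the child relation into the definable relation
$v \in u0^*1$. Choose $\Sigma$ so that a label consists of one bit for a
set~$D$ and one bit for each unary predicate and each constant of the
vocabulary. Call a $\Sigma$-tree a \emph{code} if
\begin{itemize}
\item[--] $\varepsilon \in D$, and every other element of~$D$ lies in
$u0^*1$ for some $u \in D$;
\item[--] each predicate marks a subset of~$D$, and each constant marks
exactly one vertex, which belongs to~$D$.
\end{itemize}
Being a code is expressed by an $\MSO$-sentence~$\gamma$. Each code
describes a tree structure with universe~$D$, and up to isomorphism every
finite or countably infinite tree structure has a code.

Obtain $\varphi^D$ from~$\varphi$ by restricting all quantifiers to~$D$ and
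replacing $E$, the predicates and the constants by their definitions. The
formula
\[
  \varphi_*(X,x) := \gamma \wedge Dx \wedge \varphi^D(X,x)
\]
is positive in~$X$. By induction on~$n$, its $n$th stage on a code is the
$n$th stage of~$\varphi$ on the structure described. On every other
$\Sigma$-tree all its stages are empty. Thus $\varphi$ is bounded
over~$\mathcal T$ exactly if $\varphi_*$ is bounded over the class of all
$\Sigma$-trees, and Theorem~\ref{thm:binary} applies.
\end{proof}

\begin{cor}
$\BDD(\MSO,\mathcal C)$ is decidable when $\mathcal C$ is the class of
finite tree structures, or any $\MSO$-definable class of tree structures.
\end{cor}

\begin{proof}
Add to~$\gamma$ the condition that the structure described belongs
to~$\mathcal C$. Finiteness of $D \subseteq T$ is expressible, since by
K\"onig's lemma it means that no infinite branch consists of prefixes of
elements of~$D$.
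\end{proof}

The applications in \cite[Part~II]{BOW14}, to bounded tree-width and to
modal and guarded logics, use only the decidability statement and not its
proof. They can therefore be based on the argument given here.

\section{Complexity}\label{sect:complexity}

The first automaton~$\mathcal A$ is computed from~$\varphi_*$ in time
bounded by a tower of exponentials of height $O(|\varphi|)$. After that,
the formula itself is no longer needed, since the least fixed point is the
intersection of all~$X$ such that $\mathcal A$ accepts $(t,X,X)$. Each of
$\psi$, $\Phi$ and the certificate sentence is obtained from the preceding
automata by a fixed template, with an elementary increase in size and a
bounded number of quantifier alternations. The remaining steps thus add
only a constant to the height of the tower. A non-elementary running time
cannot be avoided \cite[Section~12]{BOW14}. We do not recover the
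elementary bounds known for particular fragments, such as those
of~\cite{BCCV15}.

\begin{thebibliography}{99}

\bibitem{BFR19}
P.~Barcel\'o, D.~Figueira, and M.~Romero.
Boundedness of conjunctive regular path queries.
In \emph{ICALP}, 2019. arXiv:1904.00850.

\bibitem{BCCV15}
M.~Benedikt, B.~ten Cate, T.~Colcombet, and M.~Vanden Boom.
The complexity of boundedness for guarded logics.
In \emph{LICS}, pages 293--304, 2015.

\bibitem{BCKPV14}
A.~Blumensath, T.~Colcombet, D.~Kuperberg, P.~Parys, and M.~Vanden Boom.
Two-way cost automata and cost logics over infinite trees.
In \emph{CSL-LICS}, 2014.

\bibitem{BOW14}
A.~Blumensath, M.~Otto, and M.~Weyer.
Decidability results for the boundedness problem.
\emph{Logical Methods in Computer Science}, 10(3:2):1--43, 2014.

\bibitem{Boj15}
M.~Boja\'nczyk.
Star height via games.
In \emph{LICS}, 2015. Journal version: arXiv:1708.03603.

\bibitem{CL08}
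T.~Colcombet and C.~L\"oding.
The nesting-depth of disjunctive $\mu$-calculus for tree languages and the
limitedness problem.
In \emph{CSL}, pages 416--430, 2008.

\bibitem{CGKV88}
S.~Cosmadakis, H.~Gaifman, P.~Kanellakis, and M.~Vardi.
Decidable optimization problems for database logic programs.
In \emph{STOC}, pages 477--490, 1988.

\bibitem{GMSV93}
H.~Gaifman, H.~Mairson, Y.~Sagiv, and M.~Vardi.
Undecidable optimization problems for database logic programs.
\emph{Journal of the ACM}, 40:683--713, 1993.

\bibitem{Has82}
K.~Hashiguchi.
Limitedness theorem on finite automata with distance functions.
\emph{Journal of Computer and System Sciences}, 24:233--244, 1982.

\bibitem{KOS07}
S.~Kreutzer, M.~Otto, and N.~Schweikardt.
Boundedness of monadic FO over acyclic structures.
In \emph{ICALP}, pages 571--582, 2007.

\bibitem{NPS26}
D.~Niwi\'nski, P.~Parys, and M.~Skrzypczak.
A dichotomy theorem for ordinal ranks in MSO.
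\emph{Logical Methods in Computer Science}, 22(3:8), 2026.

\bibitem{Otto99}
M.~Otto.
Eliminating recursion in the $\mu$-calculus.
In \emph{STACS}, pages 531--540, 1999.

\bibitem{Rab69}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the American Mathematical Society}, 141:1--35, 1969.

\bibitem{Rab72}
M.~O. Rabin.
\emph{Automata on Infinite Objects and Church's Problem}.
American Mathematical Society, 1972.

\bibitem{Tho97}
W.~Thomas.
Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume~3, pages 389--455.
Springer, 1997.

\bibitem{VB11}
M.~Vanden Boom.
Weak cost monadic logic over infinite trees.
In \emph{MFCS}, 2011.

\bibitem{Var98}
M.~Vardi.
Reasoning about the past with two-way automata.
In \emph{ICALP}, pages 628--641, 1998.

\bibitem{Wal02}
I.~Walukiewicz.
Monadic second-order logic on tree-like structures.
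\emph{Theoretical Computer Science}, 275:311--346, 2002.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
infinite trees.
\emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
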